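# Exact simulation of reflected diffusions in convex and piecewise smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We simulate reflected diffusions in $\mathbb R^d$ without bias and at finite expected cost. For normally reflected Brownian motion in an arbitrary convex set, a walk along Gaussian rays gives an exact sample at time $T$. If the set contains a ball of radius $r$ around the starting point, the walk uses at most $3+11d^2T/r^2$ rays on average. We then treat diffusions with Lipschitz coefficients and conormal reflection in piecewise smooth Lipschitz domains, which may have curved faces and re-entrant corners. There the expected cost is at most $C(1+T)$, uniformly in the starting point.

## 1. Introduction

This article gives algorithms which draw the position $X_T$ of a reflected diffusion exactly from its law, in finite expected time. The dimension is arbitrary, and the boundary may be curved and may have edges and corners.

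Bras and Kohatsu-Higa [BK21] consider normally reflected Brownian motion in a planar wedge. Their exact algorithm has an infinite mean number of iterations, because of the many folds made near the corner, and their variant with finite cost is biased. They point to two further problems: non-smooth domains in higher dimension, and non-unit diffusion coefficients. We obtain two results in these directions.

The first one (Theorem 6) concerns Brownian motion in any closed convex set $K$ with non-empty interior. The algorithm moves along $s\mapsto y+\sqrt s\,\xi$, with $\xi$ Gaussian, and draws a new $\xi$ whenever it meets the boundary. These paths are not Brownian, but the position at each fixed time has exactly the right law. We prove that if $B(x,r)\subset K$, the number $N$ of rays needed from the starting point $x$ satisfies
$$\mathbb E[N]\le 3+11\,d^2T/r^2 .$$
The bound involves no curvature, angle or number of faces, and its order is attained in a ball.

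The second one (Theorem 10) concerns diffusions with Lipschitz, uniformly elliptic coefficients and conormal reflection. It covers bounded convex domains, bounded $C^{1,\alpha}$ domains, non-convex Lipschitz polyhedra, their curvilinear versions, and wedges of every angle in $(0,2\pi)$. The expected cost is at most $C(1+T)$, even if the process starts at a corner.

Time discretizations such as [Sło01] and [BGT04] apply to general domains but are biased. The random walk on rectangles [DL06] relies on special shapes. Blanchet and Murthy [BM18] sample Harrison–Reiman reflected Brownian motion in an orthant exactly, with infinite expected running time. For diffusions without boundary, exact simulation was developed in [BR05] and [BZ20], and finite expected cost in the multivariate case was obtained in [BJL26]. We claim nothing new for that case. We know of no earlier exact algorithm with finite expected cost for a general convex set, or for general multidimensional reflected diffusions with variable coefficients.

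Two of our tools come from Monte Carlo methods for partial differential equations.

- The step of our first algorithm is the classical double layer heat potential, which is positive on convex sets. Such kernels underlie the walk on boundary [SS94], the walk on stars [SMGC23], and their recent parabolic versions [BSZ+26, ZSEJ26]. Our contribution here is the complexity bound. It comes from comparing the number of rays with a capacity and applying the Li–Yau inequality [LY86].
- The use of an explicit subsolution as a transition kernel goes back to the Levi function method [ENS89]. Our contribution here is a subsolution which also has the correct flux through a non-convex boundary with corners, and which keeps a fixed fraction of its mass.

Oblique reflection is not covered. In particular, we treat non-unit diffusion matrices with conormal reflection, which is normal reflection only in special cases such as a scalar matrix. The constant in Theorem 10 is not claimed to be polynomial in $d$.

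Sections 2 and 3 fix the notations and the setting. Section 4 proves a restart formula on which both algorithms rest. Section 5 gives the algorithm for convex sets, and Section 6 bounds its complexity. Section 7 treats general coefficients and domains. An approximation lemma is proved in the Appendix.

## 2. Notations

Throughout, $d\ge2$, $B(x,r)$ is the open Euclidean ball, and
$$g_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/(2t)}.$$
On a locally Lipschitz boundary, $dS$ is the surface measure and $\nu$ is the outward unit normal, defined $dS$-almost everywhere. For a matrix field $a$, the vector $\operatorname{div}a$ has components $\sum_i\partial_ia_{ij}$.

For a closed convex set $K$, a point $y\in K$ and $\xi\in\mathbb R^d$, we put
$$\lambda_K(y,\xi)=\sup\{\lambda\ge0:\ y+\lambda\xi\in K\}\in[0,\infty].$$
A point of $\partial K$ is *regular* if $K$ has a unique supporting hyperplane there. Almost every boundary point is regular.

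## 3. Setting of the problem

Let $\mathcal D\subset\mathbb R^d$ be a connected open set with locally Lipschitz boundary. Let $X$ be the diffusion in $\overline{\mathcal D}$ with generator $\frac12\operatorname{div}(a\nabla\,\cdot\,)+b\cdot\nabla$ and conormal reflection:
$$dX_t=a^{1/2}(X_t)\,dW_t+\big(b+\tfrac12\operatorname{div}a\big)(X_t)\,dt-a(X_t)\nu(X_t)\,dL_t .$$
Here $L$ is nondecreasing and increases only when $X$ is on $\partial\mathcal D$. When $a$ is constant, the conormal direction is the one which becomes normal after decorrelation. We write $P_t$ for the transition semigroup.

We work in two settings. In Sections 5 and 6, $a=I$, $b=0$, and $\mathcal D$ is the interior of a closed convex set $K$. Then $X$ is the normally reflected Brownian motion of [Tan79].

In Section 7 we assume the following, for some $A\ge1$, $\alpha\in(0,1]$ and integer $n_0\ge0$.

**(H1)** The matrix $a$ is symmetric, $A^{-1}I\le a\le AI$, $|b|\le A$, and $a,b$ are $A$-Lipschitz on $\mathbb R^d$.

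**(H2)** For each $x\in\overline{\mathcal D}$ there are orthonormal coordinates $y=(y',y_d)$ and an $A$-Lipschitz function $\varphi:\mathbb R^{d-1}\to\mathbb R$, chosen measurably in $x$, such that
$$\mathcal D\cap B(x,1/A)=\{y_d>\varphi(y')\}\cap B(x,1/A).$$

**(H3)** There are a closed convex set $K\supset\mathcal D$ and functions $\psi_1,\dots,\psi_{n_0}\in C^1(\mathbb R^d)$ with
$$|\nabla\psi_i|\le A,\qquad|\nabla\psi_i(y)-\nabla\psi_i(z)|\le A|y-z|^\alpha,$$
such that almost every $y\in\partial\mathcal D$ either lies on $\partial K$, or satisfies $\psi_i(y)=0$ and $|\nabla\psi_i(y)|\ge1$ for some $i$.

One may take $K=\mathbb R^d$ or $n_0=0$. Apart from (H2), nothing is assumed about the way in which the faces meet.

In both settings we use the following standard facts; see [BH91], [FT96] and [Nit11]. For $t>0$ and $x\in\overline{\mathcal D}$, $P_t(x,\cdot)$ is a probability measure with a density $p_t(x,\cdot)$. For $f\in C_c^\infty(\mathbb R^d)$, the function $u(t,x)=P_tf(x)$ is bounded and continuous on $(0,\infty)\times\overline{\mathcal D}$. It belongs to $C([0,\infty);L^2(\mathcal D))\cap C^1((0,\infty);H^1(\mathcal D))$, and
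$$\int_{\mathcal D}v\,\partial_tu=-\frac12\int_{\mathcal D}a\nabla u\cdot\nabla v+\int_{\mathcal D}v\;b\cdot\nabla u,\qquad v\in H^1(\mathcal D).\tag{3.1}$$

Cost is counted in the usual real number model. Arithmetic, comparisons, elementary functions, and uniform or Gaussian draws have unit cost. So does one evaluation of the data. For convex sets the only datum is $\lambda_K$. In Section 7 the data also include $a$, $b$, $\operatorname{div}a$, $\operatorname{div}b$, the $\psi_i$, the coordinates in (H2), $\varphi$ and $\nabla\varphi$. Derivatives of Lipschitz functions are evaluated only at random points where they exist almost surely.

## 4. A restart formula for the transition probabilities

Fix $x\in\overline{\mathcal D}$ and $h>0$. We consider functions $k:(0,h]\times\mathbb R^d\to[0,\infty)$ of one of two types:

- on each $[\varepsilon,h]\times\mathbb R^d$, the function $k$ has bounded support, and $k$ and $\nabla_yk$ are Lipschitz;
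- $\mathcal D$ is convex and $k(s,y)=g_s(y-x)$.

We define the current, the interior defect and the boundary flux of $k$ by
$$J=-\tfrac12a\nabla k+bk,\qquad q=-\partial_sk-\operatorname{div}J,\qquad j=J\cdot\nu .$$

**Definition 1.** The function $k$ is a *restart kernel* at $(x,h)$ if:

1. $q\ge0$ almost everywhere on $(0,h)\times\mathcal D$, and $j\ge0$ almost everywhere on $(0,h)\times\partial\mathcal D$;
2. $\int_{\mathcal D}k(h,y)\,dy>0$;
3. as $s\to0$, $\int_{\mathcal D}k(s,y)\,dy$ stays bounded, and $\int_{\mathcal D\setminus B(x,\varepsilon)}k(s,y)\,dy\to0$ for every $\varepsilon>0$.

To a restart kernel we associate the measure on $(0,h]\times\overline{\mathcal D}$
$$Q(ds,dy)=k(h,y)\mathbf 1_{\mathcal D}(y)\,\delta_h(ds)\,dy+q(s,y)\mathbf 1_{\mathcal D}(y)\,ds\,dy+j(s,y)\,ds\,dS(y).$$

**Proposition 2.** *The total mass $\theta$ of $Q$ is finite and equals $\lim_{s\to0}\int_{\mathcal D}k(s,y)\,dy$. For $t\ge h$ and every bounded Borel function $f$,*
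$$P_tf(x)=\frac1\theta\int P_{t-s}f(y)\,Q(ds,dy).\tag{4.1}$$

*Proof.* It is enough to take $f\in C_c^\infty(\mathbb R^d)$. Let $u(t,\cdot)=P_tf$ and $w(s)=\int_{\mathcal D}k(s,y)u(t-s,y)\,dy$. This function is locally Lipschitz on $(0,h)$ and continuous at $h$. By (3.1) and the divergence theorem, for almost every $s$,
$$w'(s)=\int_{\mathcal D}(u\,\partial_sk-J\cdot\nabla u)=-\int_{\mathcal D}qu\,dy-\int_{\partial\mathcal D}ju\,dS,$$
where $u$ is evaluated at time $t-s$. In the Gaussian case, integration by parts at infinity is justified because the area of $\partial\mathcal D\cap B(0,R)$ grows polynomially in $R$. Hence
$$w(\varepsilon)=\int_{\{s>\varepsilon\}}u(t-s,y)\,Q(ds,dy).$$
The same computation with $u\equiv1$ gives $\int_{\mathcal D}k(\varepsilon,y)\,dy=Q(s>\varepsilon)$, which proves the first assertion. By condition 3 and the continuity of $u$, we have $w(\varepsilon)\to\theta u(t,x)$. Dominated convergence gives (4.1). ∎

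Consider now the following chain, started at $(T_0,Y_0)=(0,x)$. As long as $T_n<T$, choose measurably a restart kernel at $(Y_n,h)$ with $h\le T-T_n$. Draw $(\tau,Y)$ from the corresponding law $Q/\theta$, and set $(T_{n+1},Y_{n+1})=(T_n+\tau,Y)$. Let $N$ be the first $n$ with $T_n=T$.

**Corollary 3.** *If $N<\infty$ almost surely, then $Y_N$ has law $P_T(x,\cdot)$.*

*Proof.* By (4.1), the sequence $P_{T-T_{n\wedge N}}f(Y_{n\wedge N})$ is a bounded martingale. It starts at $P_Tf(x)$ and converges to $f(Y_N)$. ∎

## 5. Exact simulation algorithm in a convex set

Let $K$ be closed and convex, let $x$ be an interior point, and take $a=I$, $b=0$.

*Algorithm I.* Start from $(T_0,Y_0)=(0,x)$. Given $(T_n,Y_n)$:

1. Draw a standard Gaussian vector $\xi$. If $\lambda_K(Y_n,\xi)=0$, replace $\xi$ by $-\xi$.
2. Put $\lambda=\lambda_K(Y_n,\xi)$. If $T_n+\lambda^2\ge T$, return $Y_n+\sqrt{T-T_n}\,\xi$ and stop.
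3. Otherwise put $Y_{n+1}=Y_n+\lambda\xi$ and $T_{n+1}=T_n+\lambda^2$, and iterate.

We call one iteration a *flight*. It uses $d$ Gaussian variables and at most two evaluations of $\lambda_K$. In a polytope with $m$ facets, this amounts to $O(md)$ operations.

**Lemma 4.** *Let $y\in K$, let $\xi$ have law $\mathcal N(0,\beta I)$, and put $\lambda=\lambda_K(y,\xi)$. On the event $\{0<\lambda<\infty\}$, the pair $(\lambda^2,y+\lambda\xi)$ has density*
$$g_{\beta s}(z-y)\,\frac{(z-y)\cdot\nu(z)}{2s}$$
*with respect to $ds\,dS(z)$ on $(0,\infty)\times\partial K$. On the event $\{\lambda^2\ge h\}$, the point $y+\sqrt h\,\xi$ has density $g_{\beta h}(z-y)$ on $K$.*

*Proof.* The map $(s,z)\mapsto(z-y)/\sqrt s$ from $(0,\infty)\times\partial K$ to $\mathbb R^d$ has Jacobian $s^{-d/2}(z-y)\cdot\nu(z)/(2s)$. Where this is positive, the ray from $y$ through $z$ leaves $K$ at $z$, so the map is one-to-one there. The image of the remaining points is null. The area formula gives the first assertion. The second holds because $\lambda^2\ge h$ is equivalent to $y+\sqrt h\,\xi\in K$. ∎

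**Proposition 5.** *If Algorithm I stops almost surely, its output has law $P_T(x,\cdot)$. It does stop almost surely when $K$ is bounded.*

*Proof.* For $y\in K$, take $k(s,z)=g_s(z-y)$. Then $q=0$ and
$$j(s,z)=g_s(z-y)\,\frac{(z-y)\cdot\nu(z)}{2s},$$
which is nonnegative by convexity. So $k$ is a restart kernel. Its mass is $\theta=1$ if $y$ is interior and $\theta=1/2$ if $y$ is a regular boundary point.

At a regular boundary point, step 1 produces a Gaussian vector conditioned to lie in the inward half-space. By Lemma 4, each flight therefore has law $Q/\theta$ with $h=T-T_n$, and all the points $Y_n$ reached on the boundary are almost surely regular. Corollary 3 gives the first assertion.

If $K$ is bounded, then $\inf_{y\in K}\int_Kg_T(z-y)\,dz>0$. Each flight is thus the last one with conditional probability bounded below. ∎

## 6. Number of flights and complexity

Let $N$ be the number of flights made by Algorithm I.

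**Theorem 6.** *Let $K\subset\mathbb R^d$ be a closed convex set containing a ball $B(o,r)$. Let $x$ be an interior point, and put $\delta=\min(r,\operatorname{dist}(x,\partial K))$. Then Algorithm I stops almost surely, its output has law $P_T(x,\cdot)$, and*
$$\mathbb E[N]\le3+\frac{11}{r^2}\Big(d^2T+d\,|x-o|^2\big(1+2\log(r/\delta)\big)\Big).\tag{6.1}$$
*In particular, $\mathbb E[N]\le3+11d^2T/r^2$ if $B(x,r)\subset K$.*

The order $d^2T/r^2$ cannot be improved for this algorithm. In a ball of radius $r$ with $d\ge3$, the flights after the first have independent durations distributed as $4r^2\xi_1^2/|\xi|^4$. Their mean is $4r^2/(d(d-2))$, so $\mathbb E[N]\sim d(d-2)T/(4r^2)$ as $T\to\infty$.

### 6.1 Comparison with a capacity

In Sections 6.1 and 6.2, $K$ is bounded and has a smooth boundary. We let the walk $(T_n,Y_n)$ run for ever, and we write $p_t=p_t(x,\cdot)$ and $\Omega=\mathbb R^d\setminus K$.

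Fix $\kappa>0$. Let $U$ be equal to $1$ on $K$, and on $\Omega$ to the solution of $\frac12\Delta U=\kappa U$ with boundary value $1$ which vanishes at infinity. Then $0<U\le1$, and $U$ is smooth on $\overline\Omega$. We denote by $\partial_\nu U\le0$ its normal derivative taken from outside $K$.

**Lemma 7.** *We have*
$$2\,\mathbb E\Big[\sum_{n\ge1}e^{-\kappa T_n}\Big]\le\int_0^\infty e^{-\kappa t}\Big(\frac12\int_{\partial K}|\partial_\nu U|\,p_t\,dS\Big)dt .$$

*Proof.* Put
$$G(z)=\int_0^\infty e^{-\kappa t}g_t(z)\,dt,\qquad\hat p=\int_0^\infty e^{-\kappa t}p_t\,dt,\qquad\mu=\delta_x+2\,\mathbb E\Big[\sum_{n\ge1}e^{-\kappa T_n}\delta_{Y_n}\Big].$$
Apply Proposition 5 with horizon $t$ and decompose according to the last flight. For almost every $z\in K$,
$$p_t(z)=g_t(z-x)+2\,\mathbb E\Big[\sum_{n\ge1}\mathbf 1_{T_n<t}\,g_{t-T_n}(z-Y_n)\Big].$$
Hence $G*\mu=\hat p$ almost everywhere on $K$. The function $G*\mu$ is lower semicontinuous, and $\hat p$ is continuous on $K\setminus\{x\}$. It follows that $G*\mu\le\hat p$ everywhere on $\partial K$.

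By Green's formula, $(\kappa-\frac12\Delta)U$ is the measure
$$\varpi=\kappa\mathbf 1_K\,dz+\tfrac12|\partial_\nu U|\,dS .$$
Therefore $U=G*\varpi$. This holds everywhere, since both sides are continuous. As $U=1$ on $K$,
$$\mu(K)=\int U\,d\mu=\int G*\mu\;d\varpi\le\kappa\int_K\hat p\,dz+\frac12\int_{\partial K}|\partial_\nu U|\,\hat p\,dS .$$
The first term on the right equals $1$, and $\mu(K)=1+2\,\mathbb E[\sum_{n\ge1}e^{-\kappa T_n}]$. ∎

The density $|\partial_\nu U|$ becomes large near sharp parts of the boundary. The following form of the classical ground state inequality removes it from the estimate.

**Lemma 8.** *If $\zeta\in H^1(\Omega)$ is locally Lipschitz on $\overline\Omega$, then*
$$\frac12\int_{\partial K}|\partial_\nu U|\,\zeta^2\,dS\le\int_\Omega\Big(\frac12|\nabla\zeta|^2+\kappa\zeta^2\Big).$$

*Proof.* By a cutoff, we may assume that $\zeta$ has bounded support. The divergence theorem gives $\int_{\partial K}|\partial_\nu U|\zeta^2\,dS=\int_\Omega\operatorname{div}(\zeta^2\nabla U/U)$. Moreover,
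$$\operatorname{div}\Big(\zeta^2\frac{\nabla U}U\Big)=2\zeta\nabla\zeta\cdot\frac{\nabla U}U-\zeta^2\frac{|\nabla U|^2}{U^2}+2\kappa\zeta^2\le|\nabla\zeta|^2+2\kappa\zeta^2.\qquad∎$$

### 6.2 Extension of the heat kernel outside the domain

We use the Li–Yau inequality [LY86, Theorem 1.1]. In a smooth bounded convex domain, every positive solution of $\partial_tp=\frac12\Delta p$ on $t>0$ with Neumann boundary condition satisfies
$$\frac{|\nabla p|^2}p\le\frac dt\,p+2\,\partial_tp .\tag{6.2}$$

**Lemma 9.** *Suppose that $K$ contains a ball of radius $\varrho$ whose centre is within distance $\sqrt{dt}$ of $x$. Then*
$$\frac12\int_{\partial K}|\partial_\nu U|\,p_t\,dS\le\kappa+\frac{8d^2}{\varrho^2}.$$

*Proof.* Take the centre of the ball as the origin.

*Step 1: a weighted gradient bound.* Let $M_2(t)=\int_K|y|^2p_t(y)\,dy$. Then
$$M_2'(t)=d-\int_{\partial K}(y\cdot\nu)\,p_t\,dS\le d,$$
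so that $M_2(t)\le|x|^2+dt\le2dt$. Put $f=\sqrt{p_t}$. Multiplying (6.2) by $|y|^2$ and integrating, we get
$$\int_K|y|^2|\nabla f|^2\le\tfrac14(2d^2+2d)\le d^2.\tag{6.3}$$

*Step 2: the extension.* Let $\gamma(z)=\inf\{s>0:z\in sK\}$ be the gauge of $K$. It satisfies $\gamma(z)\le|z|/\varrho$ and $|\nabla\gamma|\le1/\varrho$. For $z\in\overline\Omega$, define
$$y=\frac z{\gamma(z)^2}\in K,\qquad\zeta(z)=\gamma(z)^{-d}f(y).$$
Then $\zeta^2=p_t$ on $\partial K$. We have $\gamma(y)=1/\gamma(z)$ and $\nabla\gamma(y)=\nabla\gamma(z)$. In polar coordinates, $dz=\gamma(y)^{-2d}dy$. Hence $\int_\Omega\zeta^2=\int_Kf^2=1$.

The chain rule gives
$$\nabla\zeta(z)=\gamma(y)^{d+1}\Big[\gamma(y)\nabla f(y)-\big(2y\cdot\nabla f(y)+d\,f(y)\big)\nabla\gamma(y)\Big].$$
The bracket has norm at most $(3|y||\nabla f|+d\,f)/\varrho$, and $\gamma(y)\le1$. By (6.3) and the triangle inequality in $L^2(K)$,
$$\int_\Omega|\nabla\zeta|^2\le\frac{(3d+d)^2}{\varrho^2}.$$
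The result follows from Lemma 8. ∎

### 6.3 Proof of Theorem 6

Assume first that $K$ is smooth and bounded. By convexity, $K$ contains the ball of radius $\vartheta r$ centred at $x+\vartheta(o-x)$, for every $\vartheta\in[0,1]$. It also contains $B(x,\delta)$. Lemma 9 therefore applies with
$$\varrho(t)=\max\Big(\delta,\ r\min\Big(1,\frac{\sqrt{dt}}{|x-o|}\Big)\Big),$$
where $\varrho(t)=r$ if $x=o$.

Take $\kappa=1/T$. Since $N=1+\#\{n\ge1:T_n<T\}$, Lemmas 7 and 9 give
$$\mathbb E[N]\le1+e\,\mathbb E\Big[\sum_{n\ge1}e^{-T_n/T}\Big]\le1+\frac e2+4e\,d^2\int_0^\infty\frac{e^{-t/T}}{\varrho(t)^2}\,dt .$$
Splitting the integral at $t=|x-o|^2/d$, we bound it by
$$\frac T{r^2}+\frac{|x-o|^2}{d\,r^2}\big(1+2\log(r/\delta)\big).$$
As $1+e/2<3$ and $4e<11$, this proves (6.1).

For a general $K$, inequality (6.1) follows from Lemma 14 in the Appendix and Fatou's lemma. In particular $N<\infty$ almost surely, and Proposition 5 identifies the law of the output. ∎

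## 7. Adaptation of the method to general processes and domains

We now assume (H1)–(H3). The constants $c,C,C_1,\dots$ are positive and depend only on $d,A,\alpha,n_0$. They can be computed from the proofs.

**Theorem 10.** *For every $x\in\overline{\mathcal D}$ and $T>0$, Algorithm II below returns a point with law $P_T(x,\cdot)$. Its number of trials is stochastically dominated by a sum of $\lceil CT\rceil$ independent geometric variables with mean $C$, and each trial costs at most $C$ operations. In particular, the expected cost is $O(1+T)$ uniformly in $x$, and the cost has exponential tails.*

By the Markov property, the same algorithm samples $(X_{t_1},\dots,X_{t_m})$ exactly.

The Gaussian kernel of Section 5 is no longer a restart kernel, since its flux and its defect may be negative. We correct the flux by moving the centre of the Gaussian into the domain. We correct the defect by truncating the tails and removing mass. A face at distance $\rho$ from $x$ requires a sizeable correction only at times of order $\rho^2$. A fixed fraction of the mass therefore survives, however close $x$ is to a corner.

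### 7.1 Construction of the kernel

Fix $x\in\overline{\mathcal D}$. Let $\mathbf e$ be the last coordinate vector in (H2), and put $c_0=(1+A^2)^{-1/2}$. For almost every $y\in\partial\mathcal D\cap B(x,1/A)$ and all $m\ge0$,
$$\nu(y)\cdot\mathbf e\le-c_0,\qquad|y-x-m\mathbf e|\ge c_0m.\tag{7.1}$$

Put $\rho_0=1$. For $1\le i\le n_0$, put $\rho_i=|\psi_i(x)|/A$ if this number is not zero, and $\rho_i=1$ otherwise. Define
$$\omega(s)=\frac1{n_0+1}\sum_{i=0}^{n_0}\min\Big(\frac s{\rho_i^2},\frac{\rho_i^2}s\Big)^{\alpha/6}.$$
Whatever the values of the $\rho_i$, we have
$$\omega\le1,\qquad|s\omega'|\le\frac\omega6,\qquad\int_0^\infty\omega(s)\frac{ds}s=\frac{12}\alpha,\qquad\omega(s)\ge\frac{s^{1/6}}{n_0+1}\quad(s\le1).\tag{7.2}$$
Let
$$\eta(s)=\tfrac12e^{-4d}\omega(s),\qquad\ell(s)=2\sqrt{\log(1/\eta(s))}\ge1 .$$
Since $\ell^3\le C\omega^{-1/2}$, we have for $s\le1$
$$\omega\ell^2\le C,\qquad\sqrt s\,\ell^3\le Cs^{1/12}\omega^2.\tag{7.3}$$

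Let $M$ and $\Gamma$ be constants, chosen below in this order. Put $\sigma=a(x)^{1/2}$ and
$$m(s)=M\sqrt s\,\omega(s)^2,\qquad x_s=x+m(s)\mathbf e,\qquad\xi=\frac{\sigma^{-1}(y-x_s)}{\sqrt s},\qquad\Lambda(s)=\Gamma\int_0^s\omega(v)\frac{dv}v .$$
Our kernel is
$$k(s,y)=s^{-d/2}e^{-\Lambda(s)}F^2,\qquad\text{where}\quad F=(\Phi-\eta(s))_+,\quad\Phi=e^{-|\xi|^2/4}.\tag{7.4}$$

It has the regularity required in Section 4. It is positive exactly when $|\xi|<\ell$, and then
$$|y-x_s|\le\sqrt{As}\,\ell,\qquad|y-x|\le(M+\sqrt A)\sqrt s\,\ell.\tag{7.5}$$
From now on $s\le h_0$, where $h_0\le1$ is a constant which we decrease finitely many times after $M$ has been fixed. By (7.3), we may assume that $k(s,\cdot)$ is supported in $B(x,1/A)$.

Write $\tilde g_s(y)=g_{8As}(y-x)$. Since $|\xi|^2\ge|y-x|^2/(2As)-M^2/A$, once $M$ is fixed we have
$$s^{-d/2}\,\Phi\,(1+|\xi|^2)\le C\,\tilde g_s(y).\tag{7.6}$$

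**Lemma 11** (boundary flux). *One can choose $M$ and $h_0$, independently of $\Gamma\ge0$, so that for $s\le h_0$ and almost every $y\in\partial\mathcal D$,*
$$0\le j(s,y)\le C\,\tilde g_s(y)\Big(\frac{\omega(s)}{\sqrt s}+\mathbf 1_{\partial K}(y)\frac{(y-x)\cdot\nu(y)}{2s}\Big).$$

*Proof.* For almost every $y\in\partial\mathcal D\cap\partial K$, the vector $\nu(y)$ is also the outward normal of $K$, so that $(y-x)\cdot\nu(y)\ge0$. Since $j=0$ where $k=0$, it remains to consider points $y\in\partial\mathcal D$ with $k(s,y)>0$.

*Step 1: geometry of the boundary.* By (7.1) and (7.5), $c_0m\le\sqrt{As}\,\ell$. Hence
$$|y-x|\le R:=C_1\sqrt s\,\ell,\qquad C_1=\sqrt A\,(1+1/c_0).$$
Note that $C_1$ does not depend on $M$.

Suppose that $\psi_i(y)=0$ and $|\nabla\psi_i(y)|\ge1$. At almost every such point, $\nu(y)$ is parallel to $\nabla\psi_i(y)$. Taylor's formula at $y$ gives
$$|(y-x)\cdot\nu(y)|\le|\psi_i(x)|+AR^{1+\alpha}.$$
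If $\psi_i(x)\neq0$, then $\rho_i\le|y-x|\le R$. As $R\ge\sqrt s$,
$$\frac{|\psi_i(x)|}{AR}=\frac{\rho_i}R\le\min\Big(\frac{\rho_i}R,\frac R{\rho_i}\Big)^\alpha\le C_1\ell\,\min\Big(\frac{\rho_i}{\sqrt s},\frac{\sqrt s}{\rho_i}\Big)^\alpha\le C_1\ell\,(n_0+1)^3\omega^3.$$
The term $i=0$ of $\omega$ gives the same bound for $R^\alpha\le C_1\ell s^{\alpha/2}$. By (7.3),
$$|(y-x)\cdot\nu(y)|\le C_2\sqrt s\,\omega^2,\tag{7.7}$$
where $C_2$ does not depend on $M$.

Choose $M=(C_2+1)/c_0$. By (H3), (7.1) and (7.7), for almost every $y$ under consideration,
$$\sqrt s\,\omega^2\le(y-x_s)\cdot\nu\le C\sqrt s\,\omega^2+\mathbf 1_{\partial K}(y)\,(y-x)\cdot\nu.\tag{7.8}$$

*Step 2: the flux.* We have $\nabla_y\Phi=-\Phi\,a(x)^{-1}(y-x_s)/(2s)$. Therefore
$$j=s^{-d/2}e^{-\Lambda}\frac{F\Phi}{2s}\big[(y-x_s)\cdot\nu+\varepsilon_0\big],$$
where
$$\varepsilon_0=\nu\cdot\big(a(y)a(x)^{-1}-I\big)(y-x_s)+2s\,\frac F\Phi\,b\cdot\nu .$$
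By (H1) and (7.5), $|\varepsilon_0|\le Cs\ell^2$. By (7.3), this is at most $\sqrt s\,\omega^2$ if $h_0$ is small. Then (7.8) gives
$$0\le j\le s^{-d/2}\Phi^2\,\frac{(y-x_s)\cdot\nu}s,$$
and we conclude with (7.6) and the upper bound in (7.8). ∎

**Lemma 12** (interior defect). *One can choose $\Gamma$ and $h_0$ so that, for almost every $(s,y)\in(0,h_0)\times\mathcal D$,*
$$0\le q(s,y)\le C\,\frac{\omega(s)}s\,\tilde g_s(y).$$

*Proof.* We have $q=0$ almost everywhere on $\{F=0\}$, so we work on $\{F>0\}$. Put $V=F^2$ and $\tilde q=s^{1+d/2}e^{\Lambda}q$. In this proof, derivatives of $V$ are taken with respect to $\xi$.

*Step 1: computation of the defect.* The chain rule gives
$$\tilde q=\Gamma\omega F^2+\tfrac12\big(\Delta V+\xi\cdot\nabla V+d\,V\big)+2s\eta'F+\varepsilon_1+\varepsilon_2,$$
where
$$\varepsilon_1=\sqrt s\,m'\,\sigma^{-1}\mathbf e\cdot\nabla V,$$
$$\varepsilon_2=\tfrac12\operatorname{tr}\big[(\sigma^{-1}a(y)\sigma^{-1}-I)\nabla^2V\big]+\sqrt s\,\sigma^{-1}\big(\tfrac12\operatorname{div}a-b\big)\cdot\nabla V-s\,(\operatorname{div}b)\,V .$$
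The operator $\frac12(\Delta+\xi\cdot\nabla+d)$ maps $\Phi^2$ to $0$, maps $\Phi$ to $(d/4-|\xi|^2/8)\Phi$, and maps $1$ to $d/2$. Since $V=\Phi^2-2\eta\Phi+\eta^2$, we obtain
$$\tilde q=\Gamma\omega F^2+\tfrac14\eta\Phi|\xi|^2-\Big(\frac d2\,\eta-2s\eta'\Big)F+\varepsilon_1+\varepsilon_2.\tag{7.9}$$

By (7.2), the third term has absolute value at most $d\eta F$, and $\sqrt s\,|m'|\le M\omega^2$. Also $\nabla V=-F\Phi\,\xi$ and $|\nabla^2V|\le C\ell^2\Phi^2$. Using (H1), (7.5) and (7.3), we get, for $h_0$ small,
$$|\varepsilon_1|\le C_3\,\omega^2F\Phi|\xi|,\qquad|\varepsilon_2|\le C\sqrt s\,\ell^3\Phi^2\le\omega\Phi^2,\tag{7.10}$$
where $C_3=M\sqrt A$. None of these bounds depends on $\Gamma$.

*Step 2: positivity when $\Phi\ge2\eta$.* Here $F\ge\Phi/2$, so the first term of (7.9) is at least $\Gamma\omega\Phi^2/4$. Since $\omega|\xi|\le\omega\ell\le C$, we have $|\varepsilon_1|+|\varepsilon_2|\le C\omega\Phi^2$.

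If $|\xi|^2\ge4d$, then $d\eta F\le\frac14\eta\Phi|\xi|^2$. Otherwise $\Phi\ge e^{-d}$, and $d\eta F\le C\omega\Phi^2$. In both cases $\tilde q\ge0$ if $\Gamma$ is large.

*Step 3: positivity when $\eta<\Phi<2\eta$.* Here $\Phi<e^{-4d}$, so $|\xi|^2>16d\ge32$. The second term of (7.9) is at least $\Phi^2|\xi|^2/8$. On the other hand,
$$d\eta F\le\frac{\Phi^2|\xi|^2}{16},\qquad|\varepsilon_2|\le\frac{\Phi^2|\xi|^2}{32},\qquad|\varepsilon_1|\le\frac{\Phi^2|\xi|^2}{32}+8C_3^2\,\omega^4F^2 .$$
Hence $\tilde q\ge0$ as soon as $\Gamma\ge8C_3^2$.

*Step 4: upper bound.* With $\Gamma$ now fixed, (7.9) and (7.10) give $\tilde q\le C\omega\Phi(1+|\xi|^2)$. We conclude with (7.6). ∎

**Lemma 13** (surviving mass). *For every $h\le h_0$, the function $k$ is a restart kernel at $(x,h)$. Moreover,*
$$k(h,\cdot)\le C\tilde g_h,\qquad\int_{\mathcal D}k(h,y)\,dy\ge c .$$

*Proof.* The upper bound follows from (7.6). For the lower bound, (7.2) gives $\Lambda\le12\Gamma/\alpha$, and $F\ge1/2$ when $|\xi|\le1$. Thus $k(h,\cdot)\ge ch^{-d/2}$ on the ball $B(x_h,\sqrt{h/A})$. By (H2), the intersection of this ball with the cone $x_h+\{z_d>A|z'|\}$ lies in $\mathcal D$. It fills a fixed fraction of the ball.

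This proves condition 2 of Definition 1. Condition 1 is given by Lemmas 11 and 12. Condition 3 follows from (7.6). ∎

### 7.2 Algorithm for the simulation of the reflected diffusion

We sample from $Q/\theta$ by acceptance-rejection, for which the value of $\theta$ is not needed.

The probability density $\frac\alpha{12}\,\omega(s)/s$ on $(0,\infty)$ is easy to sample. Choose $i$ uniformly in $\{0,\dots,n_0\}$ and take $\rho_i^2\exp(\pm6E/\alpha)$, where the sign is fair and $E$ is a standard exponential variable.

Let $\widetilde Q$ be the mixture, with equal weights, of the following four proposals $(\tau,Y)$.

- **(a)** $\tau=h$, and $Y$ has law $\mathcal N(x,8AhI)$.
- **(b)** $\tau$ has density $\frac\alpha{12}\omega(s)/s$, and $Y$ has conditional law $\mathcal N(x,8A\tau I)$.
- **(c)** $\tau$ is as in (b), $Y'$ has conditional law $\mathcal N(x',8A\tau I_{d-1})$, and $Y=(Y',\varphi(Y'))$.
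- **(d)** $Z$ has law $\mathcal N(0,8AI)$, $\lambda=\lambda_K(x,Z)$, and $(\tau,Y)=(\lambda^2,x+\lambda Z)$. This proposal is always rejected if $\lambda\in\{0,\infty\}$.

Proposals (a) and (b) have densities $\tilde g_h(y)$ and $\frac\alpha{12}\frac{\omega(s)}s\tilde g_s(y)$. With respect to $ds\,dS$ on the graph of $\varphi$, proposal (c) has density
$$\frac\alpha{12}\,\frac{\omega(s)}s\,\frac{e^{-|y'-x'|^2/(16As)}}{(16\pi As)^{(d-1)/2}}\,|\nu\cdot\mathbf e|\ \ge\ c\,\frac{\omega(s)}{\sqrt s}\,\tilde g_s(y).$$
By Lemma 4, proposal (d) has density $\tilde g_s(y)\,(y-x)\cdot\nu/(2s)$ on $\partial K$.

Lemmas 11, 12 and 13 therefore give a constant $C_4$ such that
$$Q\le C_4\,\widetilde Q\qquad\text{for all }x\in\overline{\mathcal D}\text{ and }h\le h_0.\tag{7.11}$$

The three parts of $Q$ are mutually singular, and the densities of $Q$ and $\widetilde Q$ on each part are explicit. The function $\Lambda$ is a sum of piecewise power functions. Where the density of (d) is positive, the condition $y\in\partial K$ is equivalent to $\lambda_K(x,y-x)=1$. Hence $dQ/d\widetilde Q$ is evaluated in at most $C$ operations.

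*Algorithm II.* Start at time $t=0$ from the point $x$. While $t<T$, perform the following trial.

1. Put $h=\min(h_0,T-t)$, and form the kernel (7.4) at the current point.
2. Draw $(\tau,Y)$ from $\widetilde Q$, and accept it with probability $C_4^{-1}\frac{dQ}{d\widetilde Q}(\tau,Y)$.
3. If it is accepted, replace $t$ by $t+\tau$ and the current point by $Y$.

When $t=T$, return the current point.

*Proof of Theorem 10.* By (7.11), the acceptance probabilities are at most one, and an accepted pair has law $Q/\theta$. The accepted pairs thus form the chain of Corollary 3.

Call a trial *complete* if it is accepted with $\tau=h$. By Lemma 13, each trial is complete with conditional probability
$$C_4^{-1}\int_{\mathcal D}k(h,y)\,dy\ge c/C_4,$$
whatever the past. A complete trial either advances the time by $h_0$ or ends the algorithm. So the algorithm stops after at most $\lceil T/h_0\rceil$ complete trials. This proves the stochastic domination and almost sure termination. Corollary 3 gives the law of the output. ∎

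## Appendix: approximation of a convex set

Let $K$ be closed and convex, and let $x$ be an interior point. For large $l$, choose smooth bounded convex sets $K_l$ such that
$$K\cap B(0,l)\subset K_l\subset K+B(0,1/l).$$
They eventually contain the balls $B(o,r)$ and $B(x,\delta)$ of Theorem 6. Run Algorithm I in $K$ and in each $K_l$ with the same Gaussian vectors. Denote by $(T_n^l,Y_n^l)$ the walk in $K_l$, and by $N_l$ its number of flights.

**Lemma 14.** *Almost surely, $N\le\liminf_{l\to\infty}N_l$.*

*Proof.* It is enough to show that $(T_n^l,Y_n^l)\to(T_n,Y_n)$ on $\{T_n<T\}$, for each $n$. We argue by induction on $n$, the case $n=0$ being trivial.

Let $\xi$ be the direction used at $Y_n$ in $K$, after step 1, and put $\lambda=\lambda_K(Y_n,\xi)$. By Lemma 4, $Y_n$ is almost surely interior or regular. Hence, almost surely, $Y_n+v\xi$ is interior to $K$ for $0<v<\lambda$, and it lies outside $K$ for $v>\lambda$.

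For each fixed $v>0$ with $v\ne\lambda$, the same statement holds for $Y_n^l+v\xi$ and $K_l$ when $l$ is large. In particular, the ray from $Y_n^l$ in the direction $\xi$ enters the interior of $K_l$. If $n\ge1$, then $Y^l_n\in\partial K_l$, and convexity forces $\lambda_{K_l}(Y_n^l,-\xi)=0$. If $n=0$, no sign is changed in either set. So step 1 selects the same direction in $K_l$ as in $K$, and $\lambda_{K_l}(Y_n^l,\xi)\to\lambda$. This completes the induction. ∎
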